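\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\def\toisom{\xrightarrow{\ \sim\ }}
\def\wh{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\def\cl{{\rm cl}}
\def\spc{{\rm sp}}
\def\RG{R\Gamma}
\def\rmB{{\rm B}}
\def\GL{{\rm GL}}
\def\bfA{{\bf A}}
\def\bfF{{\bf F}}
\def\bfG{{\bf G}}
\def\bfS{{\bf S}}
\def\bfZ{{\bf Z}}
\def\gtX{{\mathfrak X}}
\def\calB{{\mathcal B}}
\def\calC{{\mathcal C}}
\def\calE{{\mathcal E}}
\def\calG{{\mathcal G}}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}
\def\calY{{\mathcal Y}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
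\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}
\title{Tubular descent with coefficients in Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Bassat and Temkin glued coherent sheaves on a variety from an open part and a formal completion along a punctured tubular neighborhood. We replace the variety by an arbitrary scheme and determine what else can be glued in this way. Morphisms to an algebraic stack can be glued whenever its diagonal is quasi-separated. Morphisms to a higher Artin stack of finite type can always be glued if and only if its groups $\pi_i$ are affine for $i\ge2$ and contain no $\bfG_m$ for $i\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which geometric objects on a scheme $X$ can be glued from their restrictions to an open subscheme $U$ and to the formal completion $\gtX$ along $Z=X-U$. When $X$ is a variety, Ben-Bassat and Temkin \cite{BT} constructed a non-archimedean space $W$, the punctured tubular neighborhood of $Z$, and proved that the functor $F=\Coh$ satisfies {\em tubular descent}:
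\begin{equation}\label{eqmain}
F(X)\toisom F(U)\times_{F(W)}F(\gtX).
\end{equation}

We drop all restrictions on $X$, requiring only that $U\to X$ be quasi-compact, and we let $F$ be the functor of points of a stack. Our main result, Theorem \ref{mainth}, establishes (\ref{eqmain}) for almost perfect complexes, which recovers the theorem of \cite{BT}, and for {\em every algebraic stack with quasi-separated diagonal}. No condition is put on the stabilizers, and the condition on the diagonal cannot be omitted. For higher stacks of finite type we obtain a complete answer, in all characteristics:

\begin{quote}
{\em An Artin $n$-stack of finite type over an excellent ring satisfies tubular descent for all $(X,Z)$ if and only if, at every geometric point, the group $\pi_2$ is affine and the groups $\pi_i$ with $i\ge3$ are affine and contain no $\bfG_m$.}
\end{quote}

\subsection{Choice of $W$}
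Without finiteness assumptions the structure presheaf of a Berkovich or adic spectrum may fail to be a sheaf, and the classical completion may lose torsion. So we use derived completions and, in the spirit of Raynaud, describe $W$ by a site: its charts are the punctured completions of affine $X$-schemes, and its coverings include \'etale coverings and the charts of blow ups. If $X$ is noetherian or $Z$ is a Cartier divisor then $\gtX$ is the usual formal scheme. If $X$ is a variety then the coherent sheaves on the space of \cite{BT} form a full subcategory of $\APerf(W)$, see Remark \ref{BTrem}. The precise topology is immaterial, see \S\ref{discsec}.

\subsection{Overview of the paper}
In \S\ref{constrsec} we define $W$, state the main theorem, and formulate the key Lemma \ref{keylem}. It says that sections of certain stacks over $W$ are algebraic. In \S\ref{redsec} we deduce tubular descent from it. The main step is a Beauville--Laszlo theorem for Artin stacks over arbitrary rings, Proposition \ref{BLprop}. The key lemma is proved in \S\ref{keysec} by an induction that also uses \S\ref{redsec}. In \S\ref{examsec} we show that our conditions are necessary. The counterexamples come from a hypersurface whose space $W$ has a covering with a sphere as its nerve.

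\subsection{Related descent problems}
Hennion, Porta and Vezzosi \cite{HPV} extended \cite{BT} to almost perfect complexes and to torsors under smooth affine groups, on Artin stacks locally of finite type over a field. Achinger and Youcis \cite{AY} treat coherent sheaves and morphisms of algebraic spaces over noetherian bases and complete rank one valuation rings, and they glue separated algebraic spaces over excellent bases. For almost perfect complexes on arbitrary schemes, (\ref{eqmain}) follows quickly from theorems of Bhatt \cite{Bh}, Lurie \cite{Lu} and Mathew \cite{Ma2}. The new part of our theorem is the one about stacks.

The older problem, in which $\gtX$ and $W$ are replaced by schemes, goes back to Artin \cite{Ar}, Beauville and Laszlo \cite{BL}, and Moret-Bailly \cite{MB}. For flat squares, Hall and Rydh \cite[Th. A, B]{HR3} glue morphisms to all algebraic stacks over G-rings, and to stacks with quasi-affine diagonal in general. Stacks themselves are glued along such squares in \cite[App. A]{HFIS}. Non-flat squares were treated for algebraic spaces \cite{Bh}, Deligne--Mumford stacks \cite[Th. E]{HR3}, certain Tannakian stacks \cite{BH}, and torsors under quasi-affine groups \cite[2.2.11]{BC}.

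Several of our methods are borrowed. Combining a stratification with formal gluing is the strategy of \cite{HR2}, and the stratification of higher stacks is due to To\"en \cite{To1}. Hensel lifting is derived from Popescu's theorem as in \cite{BC,AHHR}. The proof of Proposition \ref{BLprop} combines an approximation in the style of Elkik \cite{El} with a variant of Moret-Bailly's use of squares in which the completion is replaced by a closed immersion. The counterexamples are modeled on Raynaud's torsors of infinite order \cite[XIII]{Ra}.

\subsection{Applications}
Let $A$ be an ordinary ring, $f\in A$ a nonzerodivisor, and $\calY$ an algebraic stack with quasi-separated diagonal. Proposition \ref{BLprop} gives the purely classical statement
$$\calY(A)\toisom\calY(A_f)\times_{\calY(\wh A_f)}\calY(\wh A).$$
Taking fibers of $\rmB G\to X$, one obtains both this patching and tubular descent for torsors under any flat, locally finitely presented, quasi-separated group algebraic space $G$ over a scheme $X$. Since $X$ is arbitrary, these statements also hold in families over any ring.

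\subsection{Conventions}
Rings are animated (that is, simplicial commutative). Schemes, stacks, tensor products, quotients $R/(f_1,\dots,f_r)$ and the categories $\QCoh$ are derived. Ordinary objects are called {\em classical}, and $S^\cl$ is the classical truncation of $S$. Viewing a classical algebraic stack as a derived one does not change its points with values in classical schemes. We work over an excellent classical ring $\Lambda$; for algebraic stacks one takes $\Lambda=\bfZ$, which is no restriction. A morphism is {\em finite} if it is affine and its algebra is an almost perfect (pseudo-coherent) module. A {\em nil-immersion} is a closed immersion whose ideal in $\pi_0\calO$ is nilpotent. Cohomology is fppf cohomology. We write $F(S_\bullet)=\lim_mF(S_m)$ for a simplicial scheme. If a stack $\calQ$ is given over $S$ then $\calQ(-)$ denotes $S$-morphisms.

An {\em Artin stack} is an $n$-geometric stack for some $n$, as in \cite{TV}. Thus $(-1)$-geometric means affine, and an $n$-geometric stack $\calY$ has $(n-1)$-representable diagonal and is covered by {\em charts}, i.e. smooth morphisms $V\to\calY$ with $V$ affine. Artin stacks have cotangent complexes that govern square-zero extensions, and they are nilcomplete: $\calY(R)=\lim\calY(\tau_{\le j}R)$. They are fppf sheaves and can equally be defined by flat atlases \cite{To2}. An Artin stack is {\em of finite type} if it is locally almost of finite presentation over $\Lambda$, and it and all its iterated diagonals are quasi-compact. At a geometric point $y$ of such a stack, the fppf homotopy sheaves $\pi_i(\calY,y)$ of $\calY^\cl$ are algebraic groups for $i\ge1$ \cite[Cor. 2.9]{To1}.

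\section{Some constructions with completions}\label{constrsec}

\subsection{The punctured tubular neighborhood}

\subsubsection{Completions}
Let $T=\Spec(R)$ and let $Z$ be the zero set of $f_1,\dots,f_r\in\pi_0R$. We denote a closed subset and its preimages by the same letter. Put $R_{(k)}=R/(f_1^k,\dots,f_r^k)$ and
$$T_{(k)}=\Spec(R_{(k)}),\quad T_{(\infty)}=\colim T_{(k)},\quad\wh T=\Spec(\lim R_{(k)}),\quad T^\circ=\wh T-Z.$$
The last three depend only on $Z$, and they commute with finite base change. An affine morphism $T'\to T$ is an {\em isomorphism along $Z$} if $T'_{(1)}\toisom T_{(1)}$. An example is $\wh T\to T$. For such a morphism, \cite[Prop. 5.6]{Bh} and \cite[Th. 7.4.0.1]{Lu} give
\begin{equation}\label{eqqcoh}
\QCoh(T)\toisom\QCoh(T-Z)\times_{\QCoh(T'-Z)}\QCoh(T').
\end{equation}
For a commutative finite locally free group $G$, the excision and continuity theorems \cite[Th. 5.4.4, 5.6.6]{CS} give
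\begin{equation}\label{eqCS}
\begin{split}
\RG(T,G)&=\RG(T-Z,G)\times_{\RG(T^\circ,G)}\RG(\wh T,G),\\
\RG(\wh T,G)&=\lim\nolimits_k\RG(T_{(k)},G).
\end{split}
\end{equation}

\subsubsection{Coverings}
A map $R\to R'$ is {\em descendable} if the thick subcategory of $\QCoh(R)$ generated by all $R'$-modules contains $R$, see \cite[\S3]{Ma1}. A {\em covering} of $\Spec(R)$ is a finite family of almost finitely presented maps $R\to R_i$ such that $R\to\prod R_i$ is descendable and is a v-covering on classical truncations. These form a pretopology. It contains the finite affine \'etale coverings \cite[\S3]{Ma1} and the affine h-coverings of classical noetherian affine schemes \cite[Th. 11.26]{BS}.

\subsubsection{The definition of $W$}
Let $X$ be a scheme or an Artin stack, let $U\to X$ be a quasi-compact open immersion, and let $Z=X-U$. Let $F$ be a stack or the functor $\APerf$ of almost perfect complexes. On the category of affine schemes $T$ over $X$, let $F^\wedge$ be the \'etale sheafification of $T\mapsto F(\wh T)$, and let $F^W$ be the sheafification of $T\mapsto F(T^\circ)$ with respect to all coverings. We set
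$$F(\gtX)=\lim_{T\to X}F^\wedge(T),\qquad F(W)=\lim_{T\to X}F^W(T).$$
The morphisms $T-Z\leftarrow T^\circ\to\wh T$ define the map (\ref{eqmain}).

\subsection{Resolutions}\label{ressec}
Let $S_\bullet\to S$ be an augmented simplicial scheme with each $S_m$ affine over $S$. We call it a {\em resolution} if the map from $\calO_S$ to the tower of partial totalizations of $\calO_{S_\bullet}$ is an isomorphism of pro-objects of $\QCoh(S)$. The \v Cech nerve of a descendable map is a resolution \cite[Prop. 3.20]{Ma1}. The condition is preserved by exact functors. Hence resolutions are stable under base change and, for affine $S$, under termwise completion.

For a resolution, $M=\Tot(M\otimes\calO_{S_\bullet})$ for all $M\in\QCoh(S)$. Therefore $S_0\to S$ is surjective, and pullback to $S_\bullet$ is fully faithful on $\QCoh(S)$ and on affine $S$-schemes. Also, an open subscheme of an affine $S$-scheme has the same sections over $S$ and over $S_\bullet$.

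\begin{lem}\label{nillem}
Let $S_\bullet\to S$ be a resolution, $S'\to S$ a nil-immersion, $S'_\bullet=S'\times_SS_\bullet$, and $\calQ$ an Artin stack over $S$. Then $\calQ(S)\toisom\calQ(S')\times_{\calQ(S'_\bullet)}\calQ(S_\bullet)$.
\end{lem}
\begin{proof}
We can assume that $S$ is affine. Suppose first that $S$ is a square-zero extension of $S'$ by $M$. The extensions of $x\in\calQ(S')$ to $S$ are the null-homotopies of an obstruction in $\Map(x^*L_{\calQ/S},M[1])$. Its extensions to $S_\bullet$ have the same description with $\Tot(M\otimes\calO_{S_\bullet})$ in place of $M$, and these two modules coincide. By the Postnikov tower and nilcompleteness, the lemma follows whenever $S'$ is classical. In general, apply this to $(S')^\cl\to S'$ and to $(S')^\cl\to S$.
\end{proof}

\subsection{Test diagrams}
Let $T$ be affine, let $Z\subset T$ be the zero set of finitely many functions, and let $T_\bullet$ be the \v Cech nerve of a covering $T_0\to T$. A {\em test diagram} is a base change, along a finite morphism, of $T^\circ_\bullet\to T^\circ$ or, if the covering is \'etale, of $\wh T_\bullet\to\wh T$. A test diagram $S_\bullet\to S$ is a resolution, and $S$ is a quasi-compact open subscheme of an affine scheme.

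\begin{lem}\label{testlem}
Let $S_\bullet\to S$ be a test diagram.

(i) $\APerf(S)\toisom\APerf(S_\bullet)$. Every cartesian finite morphism $S'_\bullet\to S_\bullet$ comes from a finite morphism $S'\to S$, which is a closed immersion if $S'_0\to S_0$ is.

(ii) $\RG(S,G)\toisom\RG(S_\bullet,G)$ if $G=\bfZ/\ell$ for a prime $\ell$, or if $G=\mu_p$ and $S$ is an $\bfF_p$-scheme.
\end{lem}
\begin{proof}
(i) For $S=T^\circ$ the equivalence is Mathew's theorem \cite[Th. 5.8]{Ma2} that $T\mapsto\APerf(T^\circ)$ satisfies descent for descendable maps. For $S=\wh T$ it follows from \'etale descent and the equivalence $\APerf(\wh T)=\APerf(T_{(\infty)})$ of \cite[Th. 8.3.5.2]{Lu}. It passes to a finite base change $S'\to S$ because $\APerf(S')$ is the category of $\calO_{S'}$-modules in $\APerf(S)$. Connectivity of an almost perfect complex is detected on fibers, hence on $S_0$. So $\Tot(\calO_{S'_\bullet})$ is a connective almost perfect algebra, which defines $S'$. For closed immersions apply the same remark to the fiber of $\calO_S\to\calO_{S'}$.

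(ii) We first show that $\RG(-,G)$ satisfies descent along a covering $R\to R^0$ with \v Cech nerve $R^\bullet$. For $\bfZ/\ell$ this is v-descent \cite[Th. 5.4]{BM}. For $\mu_p$ we use Cartier's exact sequences of \'etale sheaves on smooth $\bfF_p$-algebras,
$$0\to\bfG_m\xrightarrow{p}\bfG_m\to Z^1\to\Omega^1\to0,\qquad0\to\calO\to\calO\to Z^1\to\Omega^1\to0.$$
Left Kan extension and \'etale sheafification express $R\mapsto\RG(R,\mu_p)$ as a finite extension of shifts of the functors $R$ and $L_{R/\bfF_p}$. Since $R^\bullet$ is a resolution, it remains to see that $\Tot(L_{R^\bullet/R})=0$. The $R$-modules $N$ with $\Tot(N\otimes L_{R^\bullet/R})=0$ form a thick subcategory. It contains all $R^0$-modules, because the \v Cech nerve splits over $R^0$. Hence it contains $R$.

Now (\ref{eqCS}), applied to $T$ and to each $T_m$, gives the claim for $S=\wh T$ and then for $S=T^\circ$. If $T'\to\wh T$ is finite, the same argument for the covering $T'\times_TT_0\to T'$ treats $S=T'$ and $S=T'-Z$. Finally, let $S\to T^\circ$ be finite. By noetherian approximation and Zariski's main theorem, $S^\cl$ extends to a finite, finitely presented classical scheme over $(\wh T)^\cl$. Choose for it a presentation containing a monic equation in each variable, and containing the equation $p=0$ if $G=\mu_p$. The derived quotient by lifts of these equations is a finite $T'\to\wh T$ with $(T'-Z)^\cl=S^\cl$. Lemma \ref{nillem} for the stacks $\rmB^iG$, $i\ge0$, shows that the fiber of $\RG(S,G)\to\RG(S_\bullet,G)$ depends only on $S^\cl$. So the claim for $S$ follows from that for $T'-Z$.
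\end{proof}

\subsection{Tubular descent}

\begin{defin}\label{lindef}
(i) An algebraic group over an algebraically closed field is {\em almost unipotent} if it is affine and contains no $\bfG_m$. A stack of finite type is {\em linear} if, at all geometric points, $\pi_1$ is affine and $\pi_i$ is almost unipotent for $i\ge2$.

(ii) A morphism is {\em $n$-linear} if either (a) it is $n$-representable and is representable by quasi-separated algebraic spaces, or (b) it is a base change of an $n$-representable morphism between stacks of finite type whose geometric fibers are linear.

(iii) An Artin stack is {\em admissible} if either (a) its diagonal is representable by quasi-separated algebraic spaces, or (b) it is of finite type and, at all geometric points, $\pi_2$ is affine and $\pi_i$ is almost unipotent for $i\ge3$.
\end{defin}

The long exact sequence of homotopy sheaves gives the following facts for $n\ge0$. The diagonal of an $n$-linear morphism is $(n-1)$-linear. If $\calY$ is admissible and $n$-geometric then its diagonal and its charts are $(n-1)$-linear, and fiber products of charts over $\calY$ are admissible and $(n-1)$-geometric. Linear stacks are admissible.

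\subsubsection{The key lemma}
The following lemma is proved in \S\ref{keysec}. We write $(*_n)$ for its assertion for a given $n$.

\begin{lem}\label{keylem}
If $S_\bullet\to S$ is a test diagram and $\calQ\to S$ is $n$-linear then $\calQ(S)\toisom\calQ(S_\bullet)$.
\end{lem}

\subsubsection{The main result}
Recall that every algebraic stack with quasi-separated diagonal is admissible.

\begin{theor}\label{mainth}
(i) Let $X$ be a scheme or an Artin stack, $U\to X$ a quasi-compact open immersion, and $Z=X-U$. If $F$ is $\APerf$ or an admissible stack then
$$F(X)\toisom F(U)\times_{F(W)}F(\gtX).$$
Moreover $F^\wedge(T)=F(T_{(\infty)})$, so $F(\gtX)$ is the usual value of $F$ on the formal completion.

(ii) Conversely, let $\calY$ be an Artin stack of finite type that satisfies {\rm(\ref{eqmain})} whenever $X$ is an affine variety over a field and $Z$ is a principal divisor. Then $\calY$ satisfies condition {\rm(b)} of Definition {\rm\ref{lindef}(iii)}.
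\end{theor}

For stacks, (i) is proved in \S\ref{endsec} and (ii) in \S\ref{necsec}.

\begin{proof}[Proof for $F=\APerf$]
By Lemma \ref{testlem}(i) no sheafification is needed, and we have already recalled that $\APerf(\wh T)=\APerf(T_{(\infty)})$. So we must show that (\ref{eqqcoh}) with $T'=\wh T$ restricts to almost perfect complexes. Let $M$ become almost perfect on $T-Z$ and on $\wh T$. Then $M$ is homologically bounded below. Every $N\in\QCoh(T)$ is an extension of $Rj_*j^*N$ by $\RG_ZN$, where $j\colon T-Z\to T$, and $\RG_ZN$ is a module on $\wh T$. It follows that $\Map(M,-)$ commutes with filtered colimits of uniformly truncated modules, i.e. $M$ is almost perfect.
\end{proof}

\begin{rem}\label{BTrem}
Let $X$ be a classical locally noetherian scheme. Since completion is flat, an almost perfect complex is a coherent sheaf if and only if its restrictions to $U$ and $\gtX$ are. So $\Coh(X)=\Coh(U)\times_{\APerf(W)}\Coh(\gtX)$. Locally on $X$, the charts $T_j$ of the blow up along $Z$, together with $Z$ itself, form a covering, and $Z^\circ=\emptyset$. Fiber products of charts have the same punctured completions as their intersections. For a variety, $T_j^\circ$ is the spectrum of the ring of functions on the $(0,1)$-affinoid domain $W_j$ of \cite[\S4.4]{BT}, the coherent sheaves on $W_j$ are the finite modules over this ring, and likewise for intersections. Thus the category $\Coh(W)$ of \cite{BT} is a full subcategory of $\APerf(W)$, and we recover the main theorem of that paper.
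\end{rem}

\section{Tubular descent: reduction to the key lemma}\label{redsec}
We keep track of $n$ in \S\S\ref{liftsec}--\ref{BLsec}, because these results are used in the inductive proof of $(*_n)$.

\subsection{Lifting of sections}\label{liftsec}
We start with an observation about an arbitrary Artin stack $\calQ$ and an affine $T$.
\begin{equation}\label{eqloc}
\parbox{0.85\textwidth}{Every morphism $T_{(\infty)}\to\calQ$ extends to $\wh T_0$ for some affine \'etale covering $T_0\to T$.}
\end{equation}
Indeed, after such a covering its restriction to $T_{(1)}$ lifts to a chart. By smoothness the lift extends to $T_{(\infty)}$, and it then extends to $\wh T$ because the chart is affine.

\begin{lem}\label{efflem}
Assume $(*_n)$. If $\calQ\to\wh T$ is $n$-linear then $\calQ(\wh T)\toisom\calQ(T_{(\infty)})$.
\end{lem}
\begin{proof}
We use induction on $n$, the affine case being clear. The map is fully faithful, for every $T$, by the induction hypothesis applied to the diagonal. A formal section extends to $\wh T_0$ as in (\ref{eqloc}). By full faithfulness it defines a point of $\calQ(\wh T_\bullet)$, and this point descends to $\wh T$ by $(*_n)$.
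\end{proof}

\begin{lem}\label{henslem}
Assume $(*_{n-1})$. Let $V\to\calY$ be a chart of an admissible $n$-geometric stack, let $\Spec(A)\to\calY$ be a morphism, and put $Q=\Spec(A)\times_\calY V$. Then every $A$-morphism $\sigma\colon\Spec(B)\to Q$ factors through $\Spec(C)$, where $C$ is \'etale over a polynomial algebra $A[x_1,\dots,x_d]$.
\end{lem}
\begin{proof}
We claim that if $(R,J)$ is a classical henselian pair over $A$, then every point of $Q(R/J)$ lifts to $R$. In case (a), replace $Q_R$ by a quasi-compact open subspace containing the point. It is then defined, and smooth, over a finitely generated $\Lambda$-subalgebra of $R$. In case (b), the morphism $\Spec(R)\to\calY$ is defined over such a subalgebra. So we can assume that $R$ is the henselization of a finitely generated $\Lambda$-algebra along an ideal. The point lifts formally by smoothness, and so it lifts to $\wh R$ by Lemma \ref{efflem}. Since $Q$ is locally of finite presentation, Artin--Popescu approximation for henselian pairs \cite[Tag 0AH5]{St} replaces this lift by one over $R$.

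Choose a polynomial $A$-algebra $P$, possibly in infinitely many variables, with a map $P\to B$ which is surjective on $\pi_0$. Let $P^h\to B$ be the henselization along the kernel. For every $A$-algebra $R$ the map $Q(R)\to Q(\pi_0R)$ is bijective on components: by smoothness, the fibers of $Q(\tau_{\le j}R)\to Q(\tau_{\le j-1}R)$ are $(j-1)$-connected. Thus the claim shows that $\sigma$ lifts to $Q(P^h)$. Finally, $P^h$ is a filtered colimit of algebras $C$ as in the statement.
\end{proof}

\subsection{Gluing along schemes}\label{BLsec}

\begin{prop}\label{BLprop}
Assume $(*_{n-1})$, and let $\calY$ be admissible and $n$-geometric. Let $X'\to X$ be an affine morphism of schemes, and let $Z\subset X$ be a closed subset with $X-Z\to X$ quasi-compact. If $X'\to X$ is, locally on $X$, an isomorphism along $Z$ then
$$\calY(X)\toisom\calY(X-Z)\times_{\calY(X'-Z)}\calY(X').$$
\end{prop}
\begin{proof}
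We use induction on $n$. For affine $\calY$ the claim follows from (\ref{eqqcoh}).

Step 1. {\it It suffices to treat $X=\Spec(A)$, $X'=\Spec(B)$ and $Z=V(f)$.} The claim is local on $X$, so let $X$ be affine and $Z=V(f_1,\dots,f_r)$, and use induction on $r$. Suppose that a morphism is an isomorphism along some $Z_1\supseteq Z$ given by fewer equations. Then its square for $Z$ is cartesian, as one sees by pasting the squares for $Z_1$ over $X$ and over $X-Z$. Let $X_1$ and $X'_1$ be the spectra of the $f_1$-adic completions of $A$ and $B$. The morphisms $X_1\to X$ and $X'_1\to X'$ are isomorphisms along $V(f_1)$. The morphism $X'_1\to X_1$ is an isomorphism along $V(f_2,\dots,f_r)$, as this can be checked modulo $f_1$. So the squares for $Z$ are cartesian for $X'_1\to X$ and for $X'_1\to X'$, and hence for $X'\to X$.

Step 2. {\it Let $C_1$ be \'etale over $A_f$ and $B_1$ \'etale over $B$, with an identification $C_1\otimes_AB=(B_1)_f$. Then $A_1=C_1\times_{(B_1)_f}B_1$ is \'etale over $A$, $(A_1)_f=C_1$ and $A_1\otimes_AB=B_1$.} Form the fiber product in modules. The two equalities hold by (\ref{eqqcoh}). The group $\pi_{-1}A_1$ is $f$-power torsion, so it is unchanged by tensoring with $\pi_0B$, and it equals $\pi_{-1}B_1=0$. Thus $A_1$ is a ring, and $L_{A_1/A}=0$ by (\ref{eqqcoh}). For every $A$-algebra $R$ we have
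$$\Map_A(A_1,R)=\Map_{A_f}(C_1,R_f)\times_{\Map_{A_f}(C_1,R\otimes B_f)}\Map_B(B_1,R\otimes B).$$
This commutes with filtered colimits in $R$, so $A_1$ is finitely presented and hence \'etale.

Step 3. {\it Reduction to a lifting problem.} On the small \'etale site of $A$ consider the sheaves
$$h_\calY(A')=\calY(A'),\qquad g_\calY(A')=\calY(A'_f)\times_{\calY(A'\otimes B_f)}\calY(A'\otimes B).$$
Both commute with fiber products in $\calY$. Let $\{V_i\}$ be charts covering $\calY$. By the induction hypothesis, the \v Cech nerves of $\coprod h_{V_i}\to h_\calY$ and $\coprod g_{V_i}\to g_\calY$ are equivalent. The first map is an epimorphism, so it suffices to show that the second one is too.

Thus we have to lift a triple $(y_U,y_B,\phi)\in g_\calY(A)$ to a chart, \'etale locally near a given point of $Z$. Over an affine \'etale neighborhood of this point in $X'$, the morphism $y_B$ lifts to a chart $V$. \'Etale algebras over $B/f=A/f$ lift to $A$. So, after an \'etale localization of $A$, we can arrange that $y_B$ lifts over an \'etale $B$-algebra $B'$ with $B'/f=B/f$. Replacing $B$ by $B'$ changes neither $g_\calY$ nor $g_V$, by Nisnevich excision. We can therefore assume that $y_B$ lifts to $V$. Put
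$$Q=\Spec(A_f)\times_\calY V,\qquad Q'=\Spec(B)\times_\calY V.$$
These stacks are identified over $B_f$ by $\phi$, and the lift is a section $\sigma$ of $Q'$. We need compatible sections of $Q$ and $Q'$ over an \'etale neighborhood of $Z$. We will find them by moving $\sigma$ in a family.

Step 4. {\it Construction of the family.} By Lemma \ref{henslem}, $\sigma\colon\Spec(B_f)\to Q$ factors through $\Spec(C)$, with $C$ \'etale over $A_f[x]$ and $x=(x_1,\dots,x_d)$. Put $C'=C\otimes_AB$. We obtain a morphism $\Spec(C')\to Q'$ and an augmentation $C'\to B_f$ along which it restricts to $\sigma$. Let $\xi$ be the image of $x$ in $\pi_0(B_f)^d$, let $t=x-\xi$, and set
$$D=C'\times_{B_f}B,\qquad E=B_f[t]\times_{B_f}B=\colim_kB[t_k],\quad t=f^kt_k.$$
The maps $D\to B$ and $E\to B$ are isomorphisms along $V(f)$, and $D_f=C'$. Note that $Q'=\Spec(B)\times_V(V\times_\calY V)$ satisfies the proposition by the induction hypothesis. Apply it to $D\to B$: the morphisms $\Spec(C')\to Q'$ and $\sigma$ glue to a $B$-morphism $\Spec(D)\to Q'$.

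The algebra $D$ is \'etale over $E$. Indeed, the augmentation splits the \'etale $B_f$-algebra $C'/(t)$ as $B_f\times C''$, and $D$ is obtained by applying Step 2 to the map $E\to B$ and the algebras $C'$ and $B\times C''$. Hence $D=D_k\otimes_{B[t_k]}E$ for an \'etale $B[t_k]$-algebra $D_k$, and $(D_k)_f=C'$. We have $E/f=D/f$, and $Q'$ is locally of finite presentation over $B$. So, increasing $k$, we can assume that $B[t_k]/f=D_k/f$ and that $\Spec(C')\to Q'$ extends to $\Spec(D_k)$.

Step 5. {\it Choice of a member of the family.} The map $\pi_0A_f\oplus\pi_0B\to\pi_0B_f$ is onto by (\ref{eqqcoh}). Applying this to $f^{-k}\xi$, we find $a\in\pi_0(A_f)^d$ and $b\in\pi_0(B)^d$ with $a=\xi+f^kb$. Put $C_1=C/(x-a)$ and $B_1=D_k/(t_k-b)$. Then $C_1\otimes_AB=(B_1)_f$ as $C'$-algebras. Step 2 glues them to an \'etale $A$-algebra $A_1$, and $A_1/f=B_1/f=A/f$. The morphisms $\Spec(C_1)\to Q$ and $\Spec(B_1)\to Q'$ agree over $(B_1)_f$, since there both are induced by $\Spec(C')\to Q'$. They form the required lift over $A_1$.
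\end{proof}

\subsection{Proof of Theorem \ref{mainth}(i)}\label{endsec}
We now grant the key lemma for all $n$. Let $\calY$ be admissible and let $T\to X$ be a morphism with $T$ affine. The stack of paths between two points of $\calY(T^\circ)$ is a base change $\calQ\to T^\circ$ of the diagonal. By the key lemma, $T'\mapsto\calQ(T'^\circ)$ is already a sheaf on affine $T$-schemes. Since sheafification is left exact, $\calY(T^\circ)\to\calY^W(T)$ is fully faithful. Hence Proposition \ref{BLprop} for $\wh T\to T$ gives
$$\calY(T)\toisom\calY(T-Z)\times_{\calY^W(T)}\calY(\wh T).$$
Sheafifying in the \'etale topology and taking the limit over $T$, we obtain (\ref{eqmain}). The map $\calY(\wh T)\to\calY(T_{(\infty)})$ is fully faithful by Lemma \ref{efflem} for the diagonal, and it is locally surjective by (\ref{eqloc}). So $\calY^\wedge(T)=\calY(T_{(\infty)})$.\qed

\section{Proof of the key lemma}\label{keysec}

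\subsection{Algebraic spaces}\label{spacesec}
Suppose that $\calQ$ is a quasi-separated algebraic space. Since $S$ is one too, it suffices to compare absolute morphisms to $\calQ$. Since $S$ and $S_0$ are quasi-compact, we can assume that $\calQ$ is. Write $\calQ^\spc(S')$ for the space of morphisms $S'\to\calQ$ of the underlying spectral algebraic spaces. By the Tannaka duality of Bhatt and Lurie, see \cite{Bh} and \cite[Th. 9.6.0.1, Prop. 9.6.1.1]{Lu}, this is the space of exact symmetric monoidal functors from perfect complexes on $\calQ$ to perfect complexes on $S'$. Perfect complexes are the dualizable objects of $\APerf$, so $\calQ^\spc(S)=\calQ^\spc(S_\bullet)$ by Lemma \ref{testlem}(i).

It remains to compare the fibers of $\calQ(S)\to\calQ^\spc(S)$ and of $\calQ(S_\bullet)\to\calQ^\spc(S_\bullet)$ over a given $s\in\calQ^\spc(S)$. We do this for an arbitrary resolution. The question is then \'etale local on $S$, so we can assume that $s$ lifts to an affine scheme $V$ \'etale over $\calQ$. Lifts along an \'etale morphism depend only on the underlying topoi, so replacing $\calQ$ by $V$ does not change the two fibers. Finally, $V(S)=V(S_\bullet)$ and $V^\spc(S)=V^\spc(S_\bullet)$ because $\calO_S=\Tot(\calO_{S_\bullet})$. This proves the key lemma in case (a).

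\subsection{A dense part of a linear stack}

\begin{lem}\label{strlem}
Let $\calP$ be a non-empty reduced classical linear stack. There are an integral open substack $\calP^0$, of generic characteristic $p\ge0$, and a tower $\calP^0=\calP_e\to\dots\to\calP_1$ with the following properties.

(i) $\calP_1$ is quasi-affine over some $\rmB\GL_r$.

(ii) $\calP_i\to\calP_{i-1}$ is a torsor under $\rmB^iG_i$, where $G_i$ is a flat commutative group over $\calP_1$.

(iii) There are exact sequences of flat groups $0\to G'_i\to G_i\to G''_i\to0$. Over a finite \'etale covering of $\calP_1$, the group $G'_i$ is an iterated extension of groups $\bfZ/\ell$ and, if $p>0$, $\mu_p$. Locally in the fppf topology, $G''_i$ is an iterated extension of groups $\bfG_a$ and, if $p>0$, $\alpha_p$ and $\bfZ/p$.
\end{lem}
\begin{proof}
We take the fppf Postnikov tower of a small enough $\calP^0$, as in \cite[Prop. 2.6]{To1}. The top homotopy sheaf $G_e$ is an iterated loop stack, hence a group algebraic space of finite type. After shrinking it is flat. Then $\calP^0\to\tau_{\le e-1}\calP^0$ is locally of the form $\rmB^eG_e$, so it is smooth and surjective, and its target is again a reduced Artin stack of finite type. Continuing in this way we get (ii). The groups are flat, so these are also torsors of derived stacks. The algebraic stack $\calP_1$ has affine stabilizers, so (i) holds after shrinking by \cite[Prop. 2.6]{HR1}.

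Let $V\to\calP_1$ be an integral chart. The generic fiber of $G_i$ over $V$ is commutative and affine, so it is an extension of a unipotent group by a group of multiplicative type \cite[XVII, 7.2.1]{SGA3}. The latter is finite because $\calP$ is linear. Over a finite field extension, the former has a composition series as in (iii). Shrinking $V$, and replacing $\calP_1$ by its image, we spread this out over $V$. If $p=0$ we also make the order of $G'_i$ invertible. A group of multiplicative type has no non-zero homomorphism to $\bfG_a$, and hence none to $G''_i$. So the two pullbacks of $G'_i$ to $V\times_{\calP_1}V$ coincide, and the sequence descends to $\calP_1$. The required finite \'etale covering is obtained by splitting the Cartier dual of $G'_i$ and adjoining roots of unity.
\end{proof}

\subsection{The general case}
We prove $(*_n)$ by induction on $n$. The case $n=-1$ was noted in \S\ref{ressec}. Let $n\ge0$ and assume $(*_{n-1})$. By \S\ref{spacesec} we can assume that $\calQ=S\times_\calB\calB'$, where $\calB'\to\calB$ is as in Definition \ref{lindef}(ii)(b).

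Step 1. {\it It suffices to prove that $\calP(S)\toisom\calP(S_\bullet)$ for all test diagrams and all $n$-geometric linear stacks $\calP$.} The morphism $S^\cl\to\calB$ factors through a classical quasi-affine scheme $Y$ of finite type over $\Lambda$. That is, the stack $H=S\times_\calB Y$, which is locally almost of finite presentation over $S$, has a section $s_0$ over $S^\cl$. We claim that it has a section over some finite nil-immersion $S'\to S$.

Let $S$ be open in $\Spec(R_0)$. Suppose that we have constructed an $R_0$-algebra $R_j$ and a section $s_j$ over $S\otimes_{R_0}\tau_{\le j}R_j$. The ring $\tau_{\le j}R_j$ is a filtered colimit of rings $R_\lambda$ obtained from $R_j$ by attaching finitely many cells of dimension at least $j+2$. It is also the colimit of the $\tau_{\le j+1}R_\lambda$. So $s_j$ extends to a section $s_{j+1}$ over $S\otimes_{R_0}\tau_{\le j+1}R_\lambda$ for some $\lambda$, and we put $R_{j+1}=R_\lambda$. The ring $\colim R_j$ has finitely many cells in each dimension and has the same $\pi_0$ as $R_0$. It defines a finite nil-immersion $S'\to S$, and the $s_j$ define a section over $S'$ by nilcompleteness.

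By Lemma \ref{nillem} we can replace $S$ by $S'$. Then $\calQ=S\times_Y\calP$ for the $n$-geometric linear stack $\calP=Y\times_\calB\calB'$, and $Y(S)=Y(S_\bullet)$. This proves Step 1.

The map $\calP(S)\to\calP(S_\bullet)$ is fully faithful by $(*_{n-1})$ for the diagonal. We must show that every $u\in\calP(S_\bullet)$ descends to $S$.

Step 2. {\it Noetherian induction.} Suppose that $u$ lands set-theoretically in a reduced classical closed substack $\calP'$. By Lemma \ref{testlem}(i), the pullback of $\calP'\to\calP$ descends to a finite surjective closed immersion $S'\to S$. This is a nil-immersion. By Lemma \ref{nillem}, $u$ descends as soon as the induced point of $\calP'(S'_\bullet)$ does. So we can assume that $\calP$ is classical, reduced and non-empty and that, for all test diagrams, every point landing in a proper closed subset descends.

Choose $\calP^0$ as in Lemma \ref{strlem}. As above, $u^{-1}(\calP-\calP^0)$ is the preimage of a closed subset $D\subseteq S$ with quasi-compact complement. Since $S$ is quasi-affine, $D$ is the zero set of finitely many functions. From now on completions are taken along $D$.

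Step 3. {\it Descent near $D$.} Each $S_{(k)}\to S$ is finite, so by Step 2 the point $u$ descends over $S_{(k)}$. The descents are unique, so they define a point of $\calP(S_{(\infty)})$. By (\ref{eqloc}) it extends to $\wh V_0$ for an \'etale covering $V_0\to S$ with $V_0$ affine. Let $V_j$ be the terms of the \v Cech nerve of this covering, which are affine, and form the following colimits of stacks:
$$N=\colim_j\wh V_j,\qquad N_m=\colim_j\,(V_j\times_SS_m)^{\wedge}.$$
Let $N^\circ$ and $N_m^\circ$ be the complements of $D$ in them. By Lemma \ref{efflem} for the diagonal of $\calP$, the map $\calP(\wh V)\to\calP(V_{(\infty)})$ is fully faithful for every affine $V$ over $S$. Hence our formal point comes from some $v_N\in\calP(N)$, and the restriction of $v_N$ to $N_\bullet$ is identified with that of $u$. The morphisms $(V_j\times_SS_0)^\wedge\to\wh V_j$ are surjective, so $v_N$ maps $N^\circ$ to $\calP^0$.

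Let $\calC$ be the pushout of $\colim(S_\bullet-D)\leftarrow\colim N^\circ_\bullet\to N^\circ$. It maps to $S-D$, and $u$ and $v_N$ define a morphism $w\colon\calC\to\calP^0$. Proposition \ref{BLprop} and \'etale descent give
$$\calP(S)=\calP(S-D)\times_{\calP(N^\circ)}\calP(N),\qquad\calP(S_\bullet)=\calP(S_\bullet-D)\times_{\calP(N^\circ_\bullet)}\calP(N_\bullet).$$
So it suffices to extend $w$ along $\calC\to S-D$. Indeed, the first equality glues such an extension with $v_N$, and the second shows that the result pulls back to $u$. We construct the extension along the tower of Lemma \ref{strlem}.

Step 4. {\it The morphism $\calC\to\calP_1$ extends.} For any resolution $E_\bullet\to E$, it follows from \S\ref{ressec} that $\calP_1(E)\to\calP_1(E_\bullet)$ is fully faithful, and that its image consists of the points whose rank $r$ vector bundle descends to $E$. The vector bundle on $\calP^0$ extends to a coherent sheaf on the noetherian stack $\calP$. The derived pullback of this sheaf along $u$ descends to an almost perfect complex on $S$, by Lemma \ref{testlem}(i). This complex is a vector bundle on $S-D$, as one checks on fibers. Hence $S_\bullet-D\to\calP_1$ descends to $S-D$. Its restriction to $N^\circ$ is identified with the given morphism after pullback to $N^\circ_\bullet$. The identification descends, because each $(V_j\times_SS_\bullet)^\circ\to V_j^\circ$ is a resolution.

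Step 5. {\it The higher stages.} We view $S-D$ as a scheme over $\calP_1$ by Step 4. Suppose that $\calC\to\calP_{i-1}$ has been extended to $S-D$. The pullback of $\calP_i$ is a $\rmB^iG_i$-torsor on $S-D$ with a trivialization over $\calC$, and we have to extend the trivialization. This is possible if
\begin{equation}\label{eqcoh}
\RG(S-D,G)\toisom\RG(\calC,G)
\end{equation}
for $G=G_i$. It suffices to prove (\ref{eqcoh}) for $G''_i$ and for $G'_i$.

We have $\RG(E,G''_i)=\RG(E_\bullet,G''_i)$ for every resolution over $\calP_1$. Indeed, this statement is fppf local on $E$, it holds for $\bfG_a$, and it follows for $\alpha_p$ and $\bfZ/p$ from the Frobenius and Artin--Schreier sequences. Applying it to $S-D$ and to the $V_j^\circ$ gives (\ref{eqcoh}) for $G''_i$.

For $G'_i$ we use descent along the finite \'etale covering of Lemma \ref{strlem}(iii). We are reduced to proving (\ref{eqcoh}) for $G=\bfZ/\ell$ and $G=\mu_p$, after base change along an arbitrary finite \'etale $\calE\to\calP_1$. Let $\calP'$ be the normalization of $\calP$ in $\calE\times_{\calP_1}\calP^0$. It is finite over $\calP$ by excellence, and it lies over $\bfF_p$ if $p>0$. Its pullback along $u$ descends to a finite $S'\to S$. We have $S'-D=(S-D)\times_{\calP_1}\calE$, since these affine schemes over $S-D$ agree over $S_\bullet-D$. Completion commutes with finite base change, so we can replace $S$ by $S'$ in (\ref{eqcoh}). Now (\ref{eqcoh}) says that the maps
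$$\RG(S-D,G)\to\RG(N^\circ,G)\quad\text{and}\quad\RG(S_\bullet-D,G)\to\RG(N^\circ_\bullet,G)$$
have the same fiber. By (\ref{eqCS}) and \'etale descent, their fibers are those of
$$\RG(S,G)\to\lim\nolimits_k\RG(S_{(k)},G)\quad\text{and}\quad\RG(S_\bullet,G)\to\lim\nolimits_k\RG(S_{(k)}\times_SS_\bullet,G).$$
These two maps coincide by Lemma \ref{testlem}(ii). This completes the proof of Lemma \ref{keylem}, and so of Theorem \ref{mainth}(i).\qed

\section{Examples and discussion}\label{examsec}

\subsection{A simplex with contracted boundary}
Fix $m\ge1$ and an algebraically closed field $k$ over $\Lambda$. For a field $K\supseteq k$, let $T=T_K\cong\bfA_K^{m+1}$ be the simplex $x_0+\dots+x_{m+1}=1$. Let $f=x_0\cdots x_{m+1}$ and let $\partial=V(f)$ be the boundary. Put $y_i=fx_i$, so that $f=\sum y_i$, and let $X=X_K$ be the spectrum of the subalgebra $K[y_0,\dots,y_{m+1}]$ of $\calO(T)$. Thus $X$ is the hypersurface
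$$y_0\cdots y_{m+1}=(y_0+\dots+y_{m+1})^{m+3},$$
and $T\to X$ contracts $\partial$ to the origin. We take $Z=V(f)$.

The charts $X_0,\dots,X_{m+1}$ of the blow up of the origin form a covering of $X$. On their intersection each $1/x_j=\sum_iy_i/y_j$ is regular, so $f$ is invertible. This intersection is closed in $X_0\times_X\dots\times_XX_{m+1}$ and coincides with it over $U$. Hence the punctured completion of this fiber product is empty. The tuples of indices that omit some index form a simplicial set equivalent to the sphere $\bfS^m$. So \v Cech descent gives, for every stack $\calG$ over $k$, a map $\Map(\bfS^m,\calG(K))\to\calG^W(X)$. For pointed $\calG$ it induces a map, functorial in $\calG$,
$$c\colon\pi_m\calG(K)\to\pi_0\calG^W(X).$$
We denote by $c_T$ its composition with the restriction to $\pi_0\calG^W(T)$.

\begin{lem}\label{injlem}
Let $M$ be a finite abelian group of order invertible in $k$, and let $j\ge0$. Then $c_T$ is injective for $\calG=\rmB^{m+j}M$.
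\end{lem}
\begin{proof}
By the key lemma over $k$, the map in question is $H^j(K,M)\to H^{m+j}(T^\circ,M)$. The open subschemes $\{x_i\ne0\}$ cover $T$, map to $X_i$, and have no common point on $\partial$. So $c_T$ factors through the map to $H^{m+j}(\wh T,M)=H^{m+j}(\partial,M)$ defined by the nerve of the induced covering of $\partial$.

Let $\Sigma$ be the finite topological space of faces of $\partial$. The covering of $\partial$ is pulled back from the covering of $\Sigma$ by the open stars of the vertices. The latter covering computes
$$\RG(\Sigma,\RG(K,M))=\RG(K,M)\oplus\RG(K,M)[-m].$$
The closed faces of $\partial$ are affine spaces. By homotopy invariance and Mayer--Vietoris for closed coverings, this complex maps isomorphically to $\RG(\partial,M)$, and our map is the inclusion of the second summand. By (\ref{eqCS}), a class on $\wh T$ that vanishes on $T^\circ$ comes from the affine space $T$, so it lies in the first summand.
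\end{proof}

\begin{lem}\label{alglem}
Let $\calY$ be an Artin stack that satisfies {\rm(\ref{eqmain})} for $(X_K,Z)$, let $y\in\calY(k)$, and let $\calG$ be the $k$-stack of loops at $y$. For every $\gamma\in\calG^W(X_K)$ there is a finite extension $K'/K$ such that the image of $\gamma$ in $\calG^W(T_{K'})$ comes from $\calG(T_{K'}^\circ)$.
\end{lem}
\begin{proof}
The triple $(y,y,\gamma)$ comes from some $z\in\calY(X)$. So $\gamma=ba^{-1}$, where $a$ and $b$ are paths from $z$ to $y$ in $\calY(U)$ and in $\calY^\wedge(X)$, respectively. Over an affine \'etale neighborhood $X'$ of the origin, $b$ comes from a path in $\calY(\wh{X'})$. Let $K'$ be the residue field of a point of $X'$ over the origin. Then $T'\to X$ lifts to $X'$ for some affine \'etale $T'\to T_{K'}$ which is an isomorphism over $\partial$. So both $a$ and $b$ are defined over $T'^\circ=T^\circ_{K'}$. Finally, $\calG^W(T')=\calG^W(T_{K'})$ by Nisnevich excision, since $\calG^W$ is trivial away from $Z$.
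\end{proof}

\subsection{Proof of Theorem \ref{mainth}(ii)}\label{necsec}
Suppose that the condition fails at $y\in\calY(k)$, and let $m\ge1$ be minimal such that it fails for $G=\pi_{m+1}(\calY,y)$. Multiplication by a suitable integer maps the commutative group $G$ onto a smooth connected subgroup with the same abelian and toric ranks. By Chevalley's theorem there is therefore a surjection $G\to H$, where either $H$ is a non-zero abelian variety, or $H=\bfG_m$ and $m\ge2$.

Let $\calG$ be the loop stack at $y$, and let $\calG'$ be the fiber of $\calG^\cl\to\tau_{\le m-1}\calG^\cl$ over the identity. The stages of its Postnikov tower are torsors under the stacks $\rmB^i\pi_{i+1}(\calY,y)$ with $i\ge m$. So $\calG'$ is an Artin stack of finite type over $k$, with a morphism $\calG'\to\rmB^mG\to\rmB^mH$. The only non-trivial homotopy groups of the geometric fibers of $\calG'\to\calG$ are among the $\pi_i(\calY,y)$ with $3\le i\le m$. By the minimality of $m$, these fibers are linear.

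For an algebraically closed $L\supseteq k$, the map $\pi_m\calG'(L)=G(L)\to H(L)$ is onto. So there are a finitely generated extension $K/k$ and a class $\tilde\alpha\in\pi_m\calG'(K)$ whose image $\alpha\in H(K)$ lies over the generic point of $H$. Apply Lemma \ref{alglem} to the image of $c(\tilde\alpha)$ in $\calG^W(X)$, and replace $K$ by $K'$. Then $c_T(\tilde\alpha)$ lies over a morphism $T^\circ\to\calG$. The key lemma for $T^\circ\times_\calG\calG'\to T^\circ$ shows that $c_T(\tilde\alpha)$ comes from $\calG'(T^\circ)$. Hence $c_T(\alpha)$ comes from $H^m(T^\circ,H)$.

This group is torsion, because $T^\circ$ is a regular noetherian scheme. For $\bfG_m$ and $m\ge2$ see \cite[Prop. 1.4]{Gr}. For an abelian variety, sections on regular schemes extend from the generic points, so the claim follows from the Leray spectral sequence and the fact that higher Galois cohomology is torsion (compare \cite[XIII]{Ra}). Thus $c_T(d\alpha)=0$ for some integer $d\ge1$.

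Let $\ell$ be a prime invertible in $k$. Apply the Kummer morphism $\rmB^mH\to\rmB^{m+1}H[\ell^r]$ and Lemma \ref{injlem} with $j=1$. We see that the class of $d\alpha$ in $H^1(K,H[\ell^r])$ vanishes. So for every $r$ we have $d\alpha=\ell^r\beta_r$ with $\beta_r\in H(K)$. The point $d\alpha$ is generic, so $k(\beta_r)$ is a finite extension of $k(d\alpha)$ of degree at least $\ell^r$. This is impossible, since the algebraic closure of $k(d\alpha)$ in the finitely generated field $K$ has finite degree.\qed

\begin{exam}\label{qsexam}
The condition on the diagonal of an algebraic stack cannot be omitted, even on a complex surface. Let $\Lambda=k=K=\mathbb C$ and $m=1$. Let $\calY$ be the classifying stack of the smooth group algebraic space $\calG=\bfG_a/\bfZ$, and consider the fiber sequence $\calG\to\rmB\bfZ\to\rmB\bfG_a$. By the key lemma, $\pi_0(\rmB\bfG_a)^W(X)=H^1(X^\circ,\calO)=0$. So the class $c(1)\in\pi_0(\rmB\bfZ)^W(X)$ lifts to $\calG^W(X)$. If $\calY$ satisfied (\ref{eqmain}) then, by Lemma \ref{alglem}, $c_T(1)$ would come from $H^1(T^\circ,\bfZ)$. This group vanishes because $T^\circ$ is normal, and we contradict Lemma \ref{injlem} for $M=\bfZ/2$ and $j=0$.
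\end{exam}

\subsection{Discussion}\label{discsec}
For an elliptic curve $E$, the stack $\rmB E$ satisfies tubular descent and $\rmB^2E$ does not. For $\bfG_m$ the threshold is one step higher: $\rmB^2\bfG_m$ satisfies it and $\rmB^3\bfG_m$ does not. For finite or unipotent commutative groups there is no threshold. The stack of Example \ref{qsexam} does glue along $\wh X\to X$, by \cite[Th. A]{HR3}. Thus gluing along $W$ differs from gluing along the scheme $X^\circ$ even when $X$ is an affine variety.

The results do not depend on our choice of a fine topology on $W$. The argument of \S\ref{endsec} applies to every coarser topology that contains the \'etale coverings. The counterexamples need, in addition, only the covering by the charts of one blow up. The criterion of Theorem \ref{mainth}(ii) concerns stacks of finite type. For algebraic stacks in general we have shown that a quasi-separated diagonal is sufficient and cannot be omitted, but we do not claim that it is necessary for each individual stack.

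\end{document}
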